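# Tidal Stabilization and Tidal Collapse of Spinning Relativistic Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the onset of secular collapse for a uniformly rotating, fully relativistic star in a binary. The result holds to leading order in the tidal field, for a general cold equation of state and any mass ratio, eccentricity and spin direction. An exact reciprocity relation shows that the companion shifts the maximum rest mass at order $d^{-3}$ in the separation $d$, ahead of the known stabilization of order $d^{-6}$. The threshold is given by the lowest eigenvalue of a Hill equation. If the star's quadrupole moment decreases under compression, as in published neutron star models, the tide stabilizes spins tilted by less than $35^\circ$ and destabilizes spins tilted by more than $55^\circ$. For a massive black hole companion this holds down to the innermost stable circular orbit. A star that is stable in isolation can therefore collapse long before merger.

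---

Whether a companion can make a neutron star collapse has been debated since Wilson and Mathews [1] reported such an effect. Baumgarte, Cook, Scheel, Shapiro and Teukolsky [2] applied turning-point theorems to numerical sequences of synchronous, equal mass $n=1$ polytropes. They found no secular collapse before the innermost stable circular orbit (ISCO). Most of the compression seen in [1] was later traced to an error in the equations [3].

Analytic work has supported this conclusion. Lai [4] found a stabilization of order $d^{-6}$ in post-Newtonian theory. Flanagan [5] showed that the central density of a nonrotating relativistic star does not change at any lower order. Thorne [6] argued for stabilization in full general relativity, including stars with spin along the orbital axis. He kept only the tidally induced quadrupole, however, and so obtained only a term quadratic in the tide. Favata [7] showed, with Newtonian self-gravity, that a preexisting current quadrupole couples linearly to the gravitomagnetic tide and can compress a star, although viscosity removes such flows. He also discussed the central density of rotating stars in an appendix.

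Uniform rotation survives viscosity and gives the star a permanent mass quadrupole. The linear coupling of this moment to the tide is familiar from orbital dynamics [8]. In this Letter we determine its effect on collapse. We first compute the shift of the maximum mass, with no expansion in compactness or spin. We then find the threshold in the time-dependent tide of an orbit, with stability on one side and collapse on the other. The threshold shows for which spin directions the conclusion of [2] survives and for which it fails.

We set $G=c=1$. The matter obeys $P=P(\rho_0)$, where $\rho_0$ is the rest-mass density. The specific enthalpy $h$ satisfies $dP=\rho_0\,dh$ and equals one at the surface. In an equilibrium with uniform angular velocity $\Omega$ one has $h=\mu u^t$, where the constant $\mu$ is the chemical potential. For isolated stars the mass $M$, rest mass $M_0$ and spin $J$ are related by

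$$dM=\Omega\,dJ+\mu\,dM_0 . \tag{1}$$

Let $\lambda$ increase with central density along a sequence of constant $J$, and let a prime denote $d/d\lambda$. We consider a nondegenerate turning point at $\lambda=0$,

$$M_0'=0,\qquad M_0''<0,\qquad \mu'<0, \tag{2}$$

beyond which the star is secularly unstable [9]. Its rest mass is $M_0^{\max}(J)$. We define the quadrupole moment $Q$ to be positive for an oblate star, so that it contributes $-QP_2(\cos\vartheta)/r^3$ to the potential $U=M/r+\cdots$.

A stationary tide symmetric about the spin axis $s^i$ is a linear perturbation with

$$\delta g_{ab}=2\,\delta U\,\delta_{ab}+o(r^2),\qquad \delta U=-\tfrac12\mathcal E r^2P_2(\cos\vartheta), \tag{3}$$

and the corresponding behavior of first derivatives at large $r$. Here $\delta_{ab}={\rm diag}(1,1,1,1)$, and $\mathcal E=\mathcal E_{ij}s^is^j$ is the axial component of the external tidal tensor.

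Like [2], we study *secular* stability, that is, stability in the presence of dissipation. We make two assumptions.

(A) The equatorially symmetric equilibria form a family that is smooth in $\lambda$, $J$ and, to first order, $\mathcal E$. Every turning-point argument needs a hypothesis of this kind.

(B) The star stays cold, and viscosity damps every perturbation of the turning-point model except rigid displacements and shifts along this family. The damped perturbations follow a slowly varying tide adiabatically.

The Lemma and Theorem 1 do not use (B). The Lemma combines the pressure action for a fluid with the symplectic current of general relativity [10]. For stationary metrics with scalar curvature $\mathcal R$, define $\Theta^i$ by

$$\frac{\delta(\sqrt{-g}\,\mathcal R)}{16\pi}=-\frac{\sqrt{-g}}{16\pi}\,G^{ab}\delta g_{ab}+\partial_i\Theta^i(\delta),$$

and put $\omega^i=\delta_1\Theta^i(\delta_2)-\delta_2\Theta^i(\delta_1)$.

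**LEMMA.** *Let $\delta_1$ and $\delta_2$ be stationary, axisymmetric, uniformly rotating solutions of the field equations linearized about a uniformly rotating star. Then, for any sphere $S$ enclosing the star,*

$$\delta_2M_0\,\delta_1\mu-\delta_1M_0\,\delta_2\mu+\delta_2J\,\delta_1\Omega-\delta_1J\,\delta_2\Omega=\oint_S\omega^i\,dS_i . \tag{4}$$

To prove this, consider the integral over the interior of $S$,

$$I[g,\mu,\Omega]=\int\sqrt{-g}\,\Big[\frac{\mathcal R}{16\pi}+P(h)\Big]d^3x .$$

Here $h=\mu u^t$ with $u^t=(-g_{tt}-2\Omega g_{t\phi}-\Omega^2g_{\phi\phi})^{-1/2}$, and $P=0$ outside the star. Differentiation gives

$$\delta h=\tfrac12hu^au^b\delta g_{ab}+u^t\delta\mu+hu^tu_\phi\,\delta\Omega .$$

Since $M_0=\int\rho_0u^t\sqrt{-g}\,d^3x$ and $J=\int\rho_0hu^tu_\phi\sqrt{-g}\,d^3x$, it follows that

$$\delta I=M_0\,\delta\mu+J\,\delta\Omega+\oint_S\Theta^idS_i-\frac1{16\pi}\int\sqrt{-g}\,(G^{ab}-8\pi T^{ab})\,\delta g_{ab}\,d^3x .$$

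Apply this to the two-parameter family generated by $\delta_1$ and $\delta_2$, and equate the mixed second derivatives of $I$. The volume integral does not contribute, because Einstein's equations and both of their linearizations hold. What remains is (4).

**THEOREM 1.** *Under assumption (A), the tide (3) changes the maximum rest mass at fixed $J$, to first order, by*

$$\delta M_0^{\max}=\kappa\,\mathcal E,\qquad \kappa=\frac{Q'}{2\mu'} . \tag{5}$$

*The derivatives are taken at the turning point of the sequence of isolated stars.*

For the proof take $\delta_1=d/d\lambda$, and let $\delta_2$ be the tidal perturbation at fixed $\lambda$ and $J$. Then $\delta_1M_0=\delta_1J=\delta_2J=0$, so the left side of (4) is $\mu'\,\delta_2M_0$. Equation (1) also gives $\delta_1M=0$.

In canonical harmonic coordinates near infinity, the metric of the isolated star is determined through order $r^{-3}$ by $M$, $J$ and $Q$, and $Q$ enters at that order as in linearized theory [11]. The current quadrupole vanishes by equatorial symmetry. Because $\delta_1$ changes neither $M$ nor $J$,

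$$\delta_1g_{ab}=2U_1\delta_{ab}+o(r^{-3}),\qquad U_1=-Q'P_2/r^3 .$$

Write $U_2=-\tfrac12\mathcal Er^2P_2$. The current $\omega^i$ is bilinear in the two perturbations and contains one derivative. Its flux through a large sphere therefore has a finite limit, to which only $U_1$, $U_2$ and the flat background contribute.

Both leading perturbations are tangent at $U=0$ to the metrics $-e^{-2U}dt^2+e^{2U}d\mathbf x^2$, for which

$$\sqrt{-g}\,\mathcal R=-2(\nabla U)^2-2\nabla^2U .$$

The second term adds a total variation to $\Theta^i$ and drops out of $\omega^i$. The first gives $\Theta^i=-\delta U\,\partial_iU/4\pi$, up to a curl that carries no flux. The mean of $P_2^2$ over the sphere is $1/5$, so

$$\oint\omega^idS_i=\frac1{4\pi}\oint(U_1\partial_rU_2-U_2\partial_rU_1)\,dA=\frac52\,Q'\mathcal E\cdot\frac15=\frac12Q'\mathcal E .$$

Thus $\delta_2M_0=\kappa\mathcal E$. Since $M_0'=0$, the displacement of the maximum in $\lambda$ does not affect its height at first order. This proves the Theorem.

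Equation (5) is what the Newtonian interaction energy $-\frac12Q\mathcal E$ would suggest. The proof shows that it has no relativistic corrections.

The sign of $\kappa$ can be read off from isolated stars. For slow rotation write $Q=\tilde qJ^2/M$ and $\xi=R/2M$, where $R$ is the radius. The nonrotating star has $\mu=(1-1/\xi)^{1/2}$, and $M'=0$ at the turning point. Hence

$$\kappa=\frac{J^2}{M}\,\mu\,\xi^2\,\frac{d\tilde q}{d\xi}+O(J^4). \tag{6}$$

A Newtonian polytrope of index $n$ has $Q\propto R^5\Omega^2$ and $J\propto MR^2\Omega$, with positive coefficients. The post-Newtonian expansion of a relativistic polytrope therefore begins $\tilde q=c_n\xi\,[1+O(1/\xi)]$, with $c_n>0$. As $n$ approaches 3 from below, the turning point moves to $\xi\to\infty$ [12]. For $n$ slightly below 3 and small $J\ne0$ we thus have $\kappa\simeq QR/2M>0$.

For nuclear matter we rely on published computations. Urbanec, Miller and Stuchlík [13] find that $\tilde q$ increases with $\xi$ for eight neutron star equations of state. Their fit is $\tilde q=1+1.25(\xi-1)^2$ for $\xi\le2.46$. This again gives $\kappa>0$, with $\kappa\approx3J^2/M$ at $M/R=0.3$. We will nevertheless allow either sign.

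Theorem 1 does not yet decide stability in a binary, because $\mathcal E$ varies around the orbit and can change sign. Let $m$ be the companion's mass. Let $\theta\in[0^\circ,90^\circ]$ be the angle between the spin axis and the orbital axis, regarded as lines. In terms of the time $t$ of the star's local rest frame,

$$\mathcal E=\frac m{d^3}\,[f(\tau)+o(1)],\qquad \dot\tau=w\,[1+o(1)],\qquad w^2=\frac{M+m}{d^3}, \tag{7}$$

where $f$ has period $2\pi$. The small parameter is $w$, and we treat two limits in which $w\to0$.

The first is a wide binary with any fixed masses and eccentricity $e<1$. Here $d$ is the semimajor axis, $\tau$ is the mean anomaly, and

$$f=(d/r_{12})^3\,(1-3\sin^2\theta\cos^2\psi). \tag{8}$$

The instantaneous separation is $r_{12}$, and $\psi$ is the angle between the companion and the projection of the spin on the orbital plane.

The second is a circular equatorial orbit of Boyer–Lindquist radius $d$ around a Kerr black hole with $m/M\to\infty$. The radial, azimuthal and vertical eigenvalues of the tidal tensor are $(m/d^3)(-2-3p,\,1,\,1+3p)$, and its axes turn at the rate $w$ in a parallel-transported frame [14]. Here $p=(L-aE)^2/d^2$, where $a$ is the Kerr parameter and $E$ and $L$ are the specific energy and angular momentum of the orbit. Thus

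$$f=1+3p\cos^2\theta-3(1+p)\sin^2\theta\cos^2\tau . \tag{9}$$

The parameter $p$ runs from $0$ at infinity to $1/3$ at the ISCO. In this limit $w$ is small throughout the inspiral.

In both cases precession and radiation reaction change $\ln w$ and the parameters of $f$ at rates $o(w)$. We take these parameters and $J$ to stay in a compact set. The first-order tidal torque is perpendicular to the spin, so $\dot J=o(w^2)$. Below, $J$ always denotes the current spin.

By assumption (B), the only slow internal variable besides $M_0$ and the spin is $\lambda$. In the star's rest frame the companion acts only through its tidal moments [5,15]. Now $\lambda$ is invariant under rotations about the spin axis and under reflection in the equator. At first order it can be driven only by tidal components with the same symmetries. Among the quadrupole components this leaves $\mathcal E$, since the axial gravitomagnetic component is odd under the reflection. Higher moments, time derivatives of moments, and products of moments are all $o(w^2)$.

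To this accuracy $\dot\lambda$ is a function of $\lambda$, $M_0$, $J$ and $\mathcal E$. It vanishes on the equilibrium family, which by Theorem 1 is

$$M_0=M_{\rm eq}\equiv M_0^{\max}+\kappa\mathcal E-\tfrac12|M_0''|\lambda^2+O(|\lambda|^3,|\lambda\mathcal E|,\mathcal E^2).$$

To leading order, therefore, $\dot\lambda=\Gamma(M_0-M_{\rm eq})$.

The constant $\Gamma$ can be found with the tide switched off. By (1), the energy is $M(\lambda)+\mu(\lambda)[M_0-M_{\rm eq}(\lambda)]$ to first order in the bracket. Its derivative with respect to $\lambda$ is $\mu'(M_0-M_{\rm eq})$. Viscosity dissipates energy at a rate $\gamma\dot\lambda^2$ with $\gamma>0$, so energy balance gives $\Gamma=|\mu'|/\gamma$.

Now define

$$x=\tfrac12\Gamma|M_0''|\lambda,\qquad b=\tfrac12\Gamma^2|M_0''|,\qquad \Delta=b\,(M_0^{\max}-M_0),\qquad \beta=\frac{b\kappa m}{M+m}.$$

The evolution equation becomes

$$\dot x=x^2-\Delta-\beta w^2f(\tau)+\epsilon,\qquad |\epsilon|\le C\big(|x|^3+|\Delta|^{3/2}\big)+o(w^2), \tag{10}$$

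with a constant $C$. By Young's inequality the remainder covers the omitted products, such as $x\Delta$ and $xw^2$. It also covers inertia, since $\ddot x$ consists of such products together with terms of order $x^3$ and $w^3$.

The dimensionless number $\beta$ does not depend on the separation. Near threshold the star relaxes at a rate $|x|\sim w$, comparable to the orbital frequency however wide the orbit is. Neither the instantaneous tide nor its average therefore gives the threshold in general. We obtain it from the classical relation between the Riccati and Hill equations [16].

Let $\Lambda$ be the lowest $2\pi$-periodic eigenvalue of

$$-v_{\tau\tau}+\beta f(\tau)\,v=\Lambda v, \tag{11}$$

and let $v$ be the normalized eigenfunction. This eigenvalue is simple and $v$ is positive, so both depend smoothly on the parameters. Put $\bar x=-w\,v_\tau/v$, which is $O(w)$. For $\kappa\neq0$ define

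$$M_0^{\rm c}=M_0^{\max}(J)+\frac{w^2\Lambda}{b}=M_0^{\max}(J)+\kappa\,\frac m{d^3}\,\frac\Lambda\beta . \tag{12}$$

**THEOREM 2.** *There is a constant $y_1>0$ such that, for every $\eta>0$ and all sufficiently small $w$ and $|\Delta|$, solutions of (10) that start with $|x-\bar x|\le y_1$ behave as follows.*

*(i) As long as $M_0\le M_0^{\rm c}-\eta w^2$, the inequality $x\le\bar x$ is preserved.*

*(ii) There is a number $N$, depending on $\eta$ but not on $w$, such that if $M_0\ge M_0^{\rm c}+\eta w^2$ for $N$ orbits, then $x-\bar x$ reaches $y_1$ within that time.*

To prove this, note that (11) and the slow drift of the parameters give

$$\dot{\bar x}=\bar x^2-w^2(\beta f-\Lambda)+o(w^2),\qquad \frac{d}{dt}v^2=[-2\bar x+o(w)]\,v^2 .$$

Set $y=x-\bar x$, $z=v^2y$ and $D=\Delta+w^2\Lambda=b\,(M_0^{\rm c}-M_0)$. Subtracting from (10), we find that the forcing and the term $2\bar xy$ cancel in $\dot z$:

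$$\dot z=v^2\,(y^2-D+\tilde\epsilon),\qquad \tilde\epsilon=\epsilon+o(w)\,y+o(w^2). \tag{13}$$

To bound $\tilde\epsilon$ we use

$$|x|^3\le4|y|^3+O(w^3),\qquad |\Delta|^{3/2}\le2|D|^{3/2}+O(w^3),\qquad |o(w)\,y|\le\tfrac14y^2+o(w^2).$$

Choose $y_1\le1/(16C)$, small enough that (10) applies. In both cases of the Theorem $|D|\ge b\eta w^2$. Hence, for $|y|\le y_1$ and small $w$ and $|\Delta|$,

$$|\tilde\epsilon|\le\tfrac12\,(y^2+|D|). \tag{14}$$

At $y=-y_1$ the term $y^2$ dominates $\dot y$, so a solution cannot leave the interval $|y|\le y_1$ downward.

In case (i), $D>0$. At $y=0$, Eqs. (13) and (14) give $\dot z\le-v^2D/2<0$. Therefore $y$ cannot cross zero from below.

In case (ii), $D<0$. Let $w_0$ be the initial frequency, from which $w$ differs negligibly over a bounded number of orbits. Since $v$ is bounded above and away from zero,

$$\dot z\ge\tfrac12v^2(y^2+|D|)\ge c\,(z^2+\eta w_0^2)$$

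with a constant $c>0$. The quantity $\arctan[z/(\sqrt\eta\,w_0)]$ then grows at a rate of at least $c\sqrt\eta\,w_0$. This cannot last longer than $\pi/(c\sqrt\eta\,w_0)$. Within that time $y$ must leave the interval, and it can do so only at $y_1$. This completes the proof.

A star that arrives from a large distance in stable equilibrium has $x\simeq-\sqrt\Delta<\bar x$. In case (i) it never moves more than $O(w)$ past the turning point, however long the inspiral lasts. In case (ii) it is carried a finite distance, independent of $w$, to the unstable side. There the tide is negligible and the contraction runs away. This is what we mean by collapse. Thus (12) is the stability boundary, up to $o(w^2)$. It remains to compare it with the boundary in isolation.

**THEOREM 3.** *Let $f$ be given by (8) or (9). If $\kappa>0$, there is a unique critical tilt $\theta_{\rm c}$ such that $M_0^{\rm c}>M_0^{\max}$ for $\theta<\theta_{\rm c}$ and $M_0^{\rm c}<M_0^{\max}$ for $\theta>\theta_{\rm c}$. For every viscosity and every such orbit,*

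$$\tfrac13<\sin^2\theta_{\rm c}<\tfrac23,\qquad\text{so that}\qquad 35.26^\circ<\theta_{\rm c}<54.74^\circ . \tag{15}$$

*Neither bound on $\sin^2\theta_{\rm c}$ can be improved uniformly in $\beta$ and the orbit. If $\kappa<0$, then $M_0^{\rm c}<M_0^{\max}$ whenever $\sin^2\theta\le2/3$.*

By (12), the proof requires only the sign of

$$\Lambda=\min_v\frac{\langle v_\tau^2+\beta fv^2\rangle}{\langle v^2\rangle}, \tag{16}$$

where brackets denote the average over $\tau$. For (8) we use

$$d\tau=\frac{(r_{12}/d)^2}{\sqrt{1-e^2}}\,d\psi,\qquad \frac d{r_{12}}=\frac{1+e\cos(\psi-\psi_0)}{1-e^2},$$

where $\psi_0$ marks periastron. This gives $\langle f\rangle=(1-e^2)^{-3/2}P_2(\cos\theta)$. For (9) we have directly $\langle f\rangle=(1+3p)P_2(\cos\theta)$. In both cases $\langle f\rangle$ has the sign of $2-3\sin^2\theta$.

The trial function $v=1$ gives $\Lambda\le\beta\langle f\rangle$, with equality only if $f$ is constant. Moreover $f$ never vanishes identically, since it is positive when the companion crosses the star's equatorial plane. Hence $\Lambda<0$ whenever $\beta\langle f\rangle\le0$. This proves the statement for $\kappa<0$. It also gives $\Lambda<0$ for $\kappa>0$ and $\sin^2\theta\ge2/3$.

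If $\kappa>0$ and $\sin^2\theta\le1/3$, both (8) and (9) are nonnegative at every phase, and (16) gives $\Lambda>0$. Furthermore $f$ is pointwise nonincreasing in $\sin^2\theta$, and strictly decreasing at almost every phase. Therefore $\Lambda$ is strictly decreasing in $\sin^2\theta$. Being continuous, it has exactly one zero, which lies in the range (15).

Finally, first-order perturbation theory gives $\Lambda/\beta\to\langle f\rangle$ as $\beta\to0$. Trial functions concentrated at a minimum of $f$ give $\Lambda/\beta\to\min f$ as $\beta\to\infty$. For (8), $\sin^2\theta_{\rm c}$ accordingly tends to $2/3$ and to $1/3$ in these two limits. This proves the Theorem.

For circular orbits the threshold has a closed form. Equation (11) is then Mathieu's equation, and

$$M_0^{\rm c}=M_0^{\max}+\frac{\kappa m}{d^3}\Big[(1+3p)P_2(\cos\theta)+\frac1\beta\,a_0\!\Big(\tfrac34\beta(1+p)\sin^2\theta\Big)\Big]. \tag{17}$$

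Here $a_0(q)=-q^2/2+O(q^4)$ is the lowest Mathieu characteristic value, and $p=0$ for a wide binary. For an aligned spin the viscosity drops out.

The larger angle in (15) also governs orbits that are too fast for the adiabatic approximation. Suppose the frequency is held fixed and only the amplitude of the tide is small. The average over time and azimuth of a periodic first-order response is then a stationary, axisymmetric solution of the linearized equations, and viscosity makes its rotation uniform. Theorem 1 applies to it and gives the shift $\kappa\langle\mathcal E\rangle$. This agrees with the limit $\beta\to0$ of (12).

We conclude that *for $\kappa>0$, a weak tide cannot trigger secular collapse in a star that would be stable in isolation if the spin is tilted by less than $35^\circ$, but it can if the tilt exceeds $55^\circ$.* When the companion is a massive black hole, the first statement holds all the way to the ISCO. In the second case collapse begins where

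$$d^3\simeq\frac{\kappa m\,|\Lambda/\beta|}{M_0^{\max}(J)-M_0}.$$

This separation is arbitrarily large for a star close enough to its limiting mass. Moreover, for either sign of $\kappa$ the companion lowers the limiting mass at $\sin^2\theta=2/3$. Tidal stabilization therefore fails for some spin directions for every star with $Q'\neq0$.

These results are consistent with [2,4,5]. A nonrotating star has $\kappa=0$, and a synchronous star has $\kappa=O(w^2)$, so in both cases the tidal shift is of order $d^{-6}$. For a fixed aligned spin and $\kappa>0$ the sign found in [6] is correct, but at large separation the term (5) dominates the one computed there.

The stars at risk are supramassive and lie close to their limit. For a polar circular orbit with small $\beta$ and $M/R=0.3$, the estimate following (6) gives

$$\frac{M_0^{\rm c}-M_0^{\max}}{M}\approx-1.5\Big(\frac J{M^2}\Big)^2\frac{M^2m}{d^3}.$$

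This is far too small to revive the effect reported in [1]. However, a supramassive star that spins down to collapse must approach its limit, and in a binary it meets the boundary (12) instead of the isolated one.

We close with the limits of the analysis. Theorem 1 is an identity of the full field equations, given (A). Equation (10) follows from (B) by adiabatic perturbation theory, as do the reductions in [5,6]. We have not derived it from an existence theory for viscous relativistic fluids. Theorems 2 and 3 are rigorous statements about that equation. The sign of $\kappa$ is derived here for slowly rotating polytropes near $n=3$, and is taken from numerical work for slowly rotating nuclear matter. For comparable masses our expansion does not reach the ISCO, and we do not treat the dynamical threshold or follow the collapse to horizon formation.

---

[1] J. R. Wilson and G. J. Mathews, Phys. Rev. Lett. **75**, 4161 (1995).

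[2] T. W. Baumgarte, G. B. Cook, M. A. Scheel, S. L. Shapiro and S. A. Teukolsky, Phys. Rev. D **57**, 6181 (1998), gr-qc/9705023.

[3] É. É. Flanagan, Phys. Rev. Lett. **82**, 1354 (1999).

[4] D. Lai, Phys. Rev. Lett. **76**, 4878 (1996), astro-ph/9605095.

[5] É. É. Flanagan, Phys. Rev. D **58**, 124030 (1998), gr-qc/9706045.

[6] K. S. Thorne, Phys. Rev. D **58**, 124031 (1998), gr-qc/9706057.

[7] M. Favata, Phys. Rev. D **73**, 104005 (2006), astro-ph/0510668. This paper also reviews the numerical work on irrotational binaries and the examples of induced collapse in collisionless systems.

[8] E. Poisson, Phys. Rev. D **57**, 5287 (1998).

[9] J. L. Friedman, J. R. Ipser and R. D. Sorkin, Astrophys. J. **325**, 722 (1988).

[10] B. F. Schutz, Phys. Rev. D **2**, 2762 (1970); J. Lee and R. M. Wald, J. Math. Phys. **31**, 725 (1990). For the variational principle for rotating stars see J. B. Hartle and D. H. Sharp, Astrophys. J. **147**, 317 (1967).

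[11] K. S. Thorne, Rev. Mod. Phys. **52**, 299 (1980); W. Simon and R. Beig, J. Math. Phys. **24**, 1163 (1983).

[12] S. Chandrasekhar, Astrophys. J. **140**, 417 (1964).

[13] M. Urbanec, J. C. Miller and Z. Stuchlík, Mon. Not. R. Astron. Soc. **433**, 1903 (2013), arXiv:1301.5925, Fig. 3 and Eqs. (41)–(43).

[14] L. G. Fishbone, Astrophys. J. **185**, 43 (1973); J.-A. Marck, Proc. R. Soc. London A **385**, 431 (1983).

[15] K. S. Thorne and J. B. Hartle, Phys. Rev. D **31**, 1815 (1985).

[16] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966). For periodically forced folds and periodic Riccati equations see also J. Zhu, R. Kuske and T. Erneux, arXiv:1410.5101, and A. Gasull, D. D. Novaes and J. Torregrosa, arXiv:2509.04612.
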